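\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4}
\numberwithin{equation}{section}
\newcommand{\Rc}{\check R}
\newcommand{\NN}{{\cal N}}
\newcommand{\BB}{{\cal B}}

\begin{document}

\begin{center}
{\LARGE \bf Universal $R$ operator with deformed $gl(N)$\\[2mm]
symmetry on arbitrary Verma modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\noindent
{\bf Abstract}

The Yang-Baxter equation with $U_q(gl_N)$ symmetry is solved in closed form
on the tensor product of two Verma modules with arbitrary highest weights,
for every $N$. The $R$ operator is a product of $N$ factors. Each factor is
given by an explicit $q$-hypergeometric series which terminates on every
vector, and also by its spectral decomposition. We find all poles of the $R$
operator and its determinant on every weight space. The formula descends to
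irreducible highest weight modules and remains valid at roots of unity. It is
derived by a reduction of Verma modules of $U_q(gl_{2N})$.

\section{Introduction}

An integrable chain with prescribed representations on its sites is built
from an $R$ operator acting on two such representations. In the trigonometric
case its existence is guaranteed by the universal $R$ matrix of the quantum
affine algebra, an infinite product over the affine roots \cite{KT}. Explicit
forms come from fusion in finite dimensions \cite{KRS} and from recurrence
relations for multiplicity free tensor products \cite{Jimbo,DGZ}.
Karakhanyan, Kirschner and Mirumyan \cite{KKM} treated two arbitrary lowest
weight representations of deformed $sl(2)$ at generic $q$. They found the
eigenvalues of the $R$ operator and a factorized integral kernel.

Later the factorization was understood in terms of permutations of the
parameters of two Lax matrices \cite{D,DKK}. In the rational case Derkachov
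and Manashov carried this through for all $sl(N)$, first for the principal
series and then for Verma modules \cite{DM}. In the deformed case $sl(3)$ was
treated by direct calculation \cite{VDKK}. For general $N$ Karakhanyan and
Kirschner \cite{KK} derived the operators which transpose neighbouring
parameters. These involve non-integer powers and lead out of the modules. To
our knowledge their product has not been evaluated as an operator on Verma
modules for $N>3$. Closed formulae are known for $N=2$ \cite{Mang} and, for all
$N$, for symmetric tensor representations and their continuations
\cite{KMMO,BM}; see \cite{CFG} for a recent operator form of the rational
limit. Those representations depend on one of the $N-1$ components of the
highest weight only.

Here we remove the restrictions on the rank and on the weights. We obtain
\begin{itemize}
\item[(1)] the $R$ operator on any two Verma modules of $U_q(gl_N)$ as a
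product of $N$ terminating series with product coefficients,
(\ref{Rm}) and (\ref{Rfull}), with a proof of the Yang-Baxter equation;
\item[(2)] the spectral decomposition of each factor, with eigenvalues
(\ref{rho}) and multiplicities (\ref{mult});
\item[(3)] the complete list of poles (\ref{poles}), all simple, and the
determinant (\ref{det}) on each weight space.
\end{itemize}
As far as we know, the closed series and the spectral decomposition are new
already for $N=3$.

The method is to regard two Verma modules of $U_q(gl_N)$ as a quotient of one
Verma module of $U_q(gl_{2N})$. At $q=1$ this is the Whittaker functor of
Brundan and Kleshchev \cite{BK}. Derkachov and Getta \cite{DG} have related that
reduction to products of Lax matrices and proposed to use it for constructing
intertwiners. We prove the deformed version which is needed here. The factors
of the $R$ operator then come from singular vectors. Their inductive
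construction goes back to \cite{Shap,MFF}, their determinant form to \cite{CL}
(see also \cite{Musson}), and their factorization in the quantum case is
treated in \cite{Mudrov}. An expansion in ordered monomials at $q=1$ is given in
\cite{Xiao}. Singular vectors exist only if a certain difference of labels is
a positive integer. The main point is that after the reduction, and in a
suitable ordering, their expansion terminates for any value of this difference.

Sect.~2 recalls the case of rank one and Sect.~3 fixes the conventions. The
reduction is established in Sect.~4 and the singular vectors are expanded in
Sect.~5. The $R$ operator is constructed in Sect.~6 and its factors are
diagonalized in Sect.~7.

\section{The case of rank one}

We write $\kappa=q-q^{-1}$, $[x]=(q^x-q^{-x})/\kappa$ and $[k]!=[1]\cdots[k]$.
Except in the last paragraph of Sect.~6, $q\ne0$ is a complex number which is
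not a root of unity, and a value of $\ln q$ is fixed.

For deformed $sl(2)$ the product of generic representations $\ell_1,\ell_2$
contains each $\ell_1+\ell_2+d$, $d\ge0$, once. At spectral parameter $\theta$
the eigenvalues found in \cite{Jimbo,KKM} are, apart from a sign $(-1)^d$,
\begin{equation}\label{rank1}
\prod_{l=1}^d\frac{[\theta+l-1+\ell_1+\ell_2]}{[-\theta+l-1+\ell_1+\ell_2]}
=\prod_{l=1}^d\frac{[u_2-u_1+l]}{[u_2-v_1+l]}\;
\prod_{l=1}^d\frac{[v_2-u_1+l]}{[u_2-u_1+l]},
\end{equation}
where $(u_1,u_2)=(-\ell_1-1,\ell_1-2)$ and
$(v_1,v_2)=(\theta-\ell_2-1,\theta+\ell_2-2)$. The two products on the right
correspond to the successive exchanges $u_1\leftrightarrow v_1$ and
$u_2\leftrightarrow v_2$ \cite{D,DKK}.

For $N\ge3$ the multiplicities in the product of two Verma modules are
unbounded, and the recurrence behind the left-hand side becomes a matrix
problem. It is the right-hand side which generalizes.

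\section{The deformed algebra}

We use the conventions of \cite{HM}. The algebra $U_q(gl_M)$ is generated by
the entries of a lower triangular matrix $T=(t_{ij})$ and an upper triangular
matrix $\bar T=(\bar t_{ij})$, with $\bar t_{ii}=t_{ii}^{-1}$ and
\begin{gather}
rT_1T_2=T_2T_1r,\qquad r\bar T_1\bar T_2=\bar T_2\bar T_1r,\qquad
r\bar T_1T_2=T_2\bar T_1r,\label{RTT}\\
r=\sum_{i,j}q^{\delta_{ij}}e_{ii}\otimes e_{jj}
+\kappa\sum_{i<j}e_{ij}\otimes e_{ji}.\nonumber
\end{gather}
The first relation also holds with $r-\kappa P$ in place of $r$, where $P$ is
the permutation. In components it reads, for $i<k$ and $j<l$,
\begin{equation}\label{qm}
t_{il}t_{ij}=q\,t_{ij}t_{il},\quad t_{kj}t_{ij}=q\,t_{ij}t_{kj},\quad
t_{kj}t_{il}=t_{il}t_{kj},\quad
t_{kl}t_{ij}-t_{ij}t_{kl}=\kappa\,t_{il}t_{kj}.
\end{equation}
The generator $t_{ij}$ has weight $\varepsilon_i-\varepsilon_j$. Two known facts
will be used.

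(1) The algebra generated by the $t_{ij}$ and $t_{ii}^{-1}$ has defining
relations (\ref{qm}) and no zero divisors. Its monomials, in any fixed order of
the generators, form a basis \cite{PW}. The ordered monomials in the $t_{ij}$,
$i>j$, applied to the highest weight vector form a basis of a Verma module.

(2) Let $L(z)=T-z\bar T$ be the Lax matrix. For rows $i_1<\dots<i_s$ and
columns $j_1<\dots<j_s$ the quantum minor
\begin{equation}\label{minor}
\sum_{\sigma\in S_s}(-q)^{-{\rm inv}(\sigma)}
L_{i_{\sigma(1)}j_1}(z)\,L_{i_{\sigma(2)}j_2}(q^2z)\cdots
L_{i_{\sigma(s)}j_s}(q^{2s-2}z)
\end{equation}
commutes with all entries $L_{i_\alpha j_\beta}(z')$ of its own submatrix
\cite[Sect.~2]{HM}.

For $u\in\mathbb C^N$ let $V_u$ be the Verma module of $U_q(gl_N)$ with
\begin{equation}
t_{jj}|u\rangle=q^{u_j+j}|u\rangle,\qquad \bar t_{ij}|u\rangle=0\quad(i<j),
\end{equation}
and let $L_u(z)$ be the Lax matrix acting on it. Adding $\theta$ to all labels
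$u_j$ replaces $L_u(z)$ by $q^{\theta}T-zq^{-\theta}\bar T$, so the labels include
the spectral parameter. The defining relation for
$\Rc(u|v):V_u\otimes V_v\to V_v\otimes V_u$ is
\begin{equation}\label{RLL}
\Rc(u|v)\,L_u(z)L_v(z)=L_v(z)L_u(z)\,\Rc(u|v)\qquad\mbox{for all }z.
\end{equation}
In each product the left Lax matrix acts on the left tensor factor. We
normalize all intertwiners so that they map the product of highest weight
vectors, called the vacuum, to the vacuum.

\section{The reduction from $gl(2N)$}

Take $M=2N$ and split the generators into $N\times N$ blocks,
\[
T=\begin{pmatrix}A^-&0\\ C&D^-\end{pmatrix},\qquad
\bar T=\begin{pmatrix}A^+&\bar C\\ 0&D^+\end{pmatrix}.
\]
The entries of $A^\pm$ commute with those of $D^\pm$. Let $r^+$ be the matrix
$r$ for $M=N$, and let $r^-=r^+-\kappa P$. The blocks of
$r\bar T_1T_2=T_2\bar T_1r$ and of $(r-\kappa P)T_1T_2=T_2T_1(r-\kappa P)$ give
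\begin{gather}
A^\pm_1C_2=C_2A_1^\pm r^\pm,\qquad r^\pm D_1^\pm C_2=C_2D_1^\pm,\label{AC}\\
\bar C_1C_2=C_2\bar C_1+\kappa\,(A_1^+PD_1^--A_1^-PD_1^+).\label{CC}
\end{gather}

For $w=(u,v)\in\mathbb C^{2N}$ let $W_w$ be the Verma module with
$t_{jj}|w\rangle=q^{w_j+j-N}|w\rangle$. The diagonal blocks generate from
$|w\rangle$ a copy of $V_u\otimes V_v$, on which $\bar C=0$ and
\[
L_u(z)=q^NA^--zq^{-N}A^+,\qquad L_v(z)=D^--zD^+ .
\]
The module $W_w$ is freely generated from this subspace by the algebra of the
entries of $C$. By (\ref{qm}) that algebra has the character
\[
C\mapsto g={\rm diag}(g_1,\dots,g_N),\qquad g_i=q^{2i-1}.
\]
Hence there is a unique projection $\Phi:W_w\to V_u\otimes V_v$ with
$\Phi C=g\Phi$, and its kernel is $\sum_{ij}(C-g)_{ij}W_w$. We show that
\begin{equation}\label{red}
\Phi\,{\cal L}(z)=L_u(z)L_v(z)\,\Phi,\qquad
{\cal L}(z)=(q^NA^--zq^{-N}A^+)(D^--zD^+)+zq^N\bar C .
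\end{equation}

Both sides agree on $V_u\otimes V_v$, so it is enough to check that
$\Phi{\cal L}_1C_2=g_2\Phi{\cal L}_1$. For signs $\sigma,\sigma'$ write
$(r^{\sigma'})^{-1}=\sum X\otimes Y$. Moving $C$ to the left by (\ref{AC}) we get
\[
\Phi A_1^\sigma D_1^{\sigma'}C_2=\Phi A_1^\sigma Z^{\sigma\sigma'}D_1^{\sigma'},
\qquad Z^{\sigma\sigma'}=\sum Y_2\,g_2\,r^\sigma X_1 .
\]
The inverses of $r^\pm$ are obtained by $q\to q^{-1}$. The diagonal part of
$Z^{++}$ and of $Z^{--}$ is $g_2$. The only other possible terms are
$e_{ij}\otimes e_{ji}$ in $Z^{++}$ and $e_{ji}\otimes e_{ij}$ in $Z^{--}$, for
$i<j$. Both have the coefficient
\[
\kappa\Big(q^{-1}g_j-qg_i-\kappa\sum_{i<l<j}g_l\Big)=0 .
\]
Further, $(r^-)^{-1}=(r^+)^{-1}+\kappa P$. So for all $i,j$ the coefficients of
$e_{ij}\otimes e_{ji}$ in $Z^{+-}-Z^{++}$ and in $Z^{-+}-Z^{--}$ are
\[
\kappa\Big(qg_i+\kappa\sum_{l>i}g_l\Big)=\kappa q^{2N},\qquad
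-\kappa\Big(q^{-1}g_i-\kappa\sum_{l<i}g_l\Big)=-\kappa ,
\]
and no other terms occur. Thus
\[
Z^{++}=Z^{--}=g_2,\qquad Z^{+-}=g_2+\kappa q^{2N}P,\qquad Z^{-+}=g_2-\kappa P .
\]
This settles the coefficients of $z^0$ and $z^2$ in $\cal L$. The coefficient
of $z$ is proportional to $q^{-2N}A^+D^-+A^-D^+-\bar C$, and there the terms with
$P$ cancel against (\ref{CC}). This proves (\ref{red}).

The matrix $\cal L$ and the character $g$ do not depend on $w$. Therefore
\emph{every homomorphism $W_{(u,v)}\to W_{(u',v')}$ induces an operator
$V_u\otimes V_v\to V_{u'}\otimes V_{v'}$ which intertwines $L_uL_v$ with
$L_{u'}L_{v'}$.}

To write such operators on one fixed space we put
\begin{equation}
\tau_{ij}=t_{ii}^{-1}t_{ij}\ \ (j<i\le N),\qquad
\tau_{ij}=t_{ij}\ \ (j\le N<i),\qquad
\tau_{ij}=t_{jj}^{-1}t_{ij}\ \ (N<j<i).
\end{equation}
We call the generators of the second kind \emph{crossing} and the others
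\emph{inner}. The relations (\ref{qm}) preserve the degree in each row and in
each column. The ordered monomials in the $\tau_{ij}$ form a basis of the
subalgebra $\NN$ of elements of degree zero in the rows $i\le N$ and in the
columns $j>N$. Consider the right $\NN$-module
\begin{equation}
H=\NN\Big/\sum_{ij}(C-g)_{ij}\,\NN .
\end{equation}
It has a basis of ordered monomials in the inner generators. To multiply by a
crossing generator, one moves it to the left by (\ref{AC}) and substitutes
$C=g$. For every $w$ the map $h\mapsto\Phi(h|w\rangle)$ identifies $H$ with
$V_u\otimes V_v$. A homomorphism sending $|w\rangle$ to $\Theta|w'\rangle$,
$\Theta\in\NN$, then induces the operator $h\mapsto h\Theta$.

$H$ is graded by the weights of $gl_N$ if we set
$\varepsilon_{N+i}=\varepsilon_i$. Let $H[\nu]$ be the component of weight
$-\nu=-\sum\nu_i\varepsilon_i$, and let $\Omega(\nu)$ be its dimension,
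\begin{equation}\label{char}
\sum_\nu\Omega(\nu)\,e^\nu=\prod_{1\le j<i\le N}
(1-e^{\varepsilon_j-\varepsilon_i})^{-2}.
\end{equation}
The height of $\nu$ is the number of simple roots in it. Inner generators
raise the height, and crossing generators with $i-j<N$ lower it. For the
remaining ones we have
\begin{equation}\label{long}
h\,\tau_{ij}=0\quad(i-j>N),\qquad
h\,\tau_{N+m,m}=g_m\,q^{-\nu_m}\,h,\qquad h\in H[\nu].
\end{equation}
Indeed, by (\ref{qm}) the right ideal generated by the $t_{ij}$ with $i-j>N$ is
two-sided, and $g$ vanishes on its generators. Modulo this ideal, moving
$t_{N+m,m}$ to the left of an inner generator of weight $\mu$ gives just the
factor $q^{\mu_m}$.

\section{Singular vectors}

Put $\delta(x)=q^{-1}(q^{2x}-1)=\kappa q^{x-1}[x]$. For $1\le a<b\le2N$ define
\begin{equation}\label{B}
B_{ab}(x)=\sum_{a=j_0<j_1<\dots<j_s=b}t_{j_1j_0}t_{j_2j_1}\cdots t_{j_sj_{s-1}}
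\prod_{c}\delta(x-w_c)\,t_{cc},
\end{equation}
where $c$ runs over the indices between $a$ and $b$ which the path
$j_0,\dots,j_s$ omits.

We check first that $B_{ab}(x)$ and $B_{ab}(x')$ commute. Take the minor
(\ref{minor}) with rows $a+1,\dots,b$ and columns $a,\dots,b-1$, the argument in
column $j$ being $q^{2(x+j-N)}$. Apply it to a vector $\xi\in W_w$ with
$\bar t_{ij}\xi=0$ for $a<i<j<b$ and $t_{cc}\xi=q^{w_c+c-N}\xi$ for $a<c<b$.
If a term contains entries above the diagonal, the rightmost of them commutes
with all factors to its right, and the term annihilates $\xi$. The other terms
correspond to the paths in (\ref{B}). Each omitted index contributes one
inversion and one diagonal entry, together $\delta(x-w_c)t_{cc}$. So the minor
acts on $\xi$ as $B_{ab}(x)$. By fact (2) these minors commute and preserve the
conditions on $\xi$. Thus $[B_{ab}(x),B_{ab}(x')]$ annihilates $|w\rangle$. Being
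homogeneous in each row, it vanishes by fact (1).

Next let $f=t_{c+1,c}$ and $j<c$. From (\ref{qm}) we have
\begin{equation}\label{fx}
f^{\mu}\,t_{cj}=t_{cj}f^{\mu}+\delta(\mu)\,t_{cc}t_{c+1,j}\,f^{\mu-1},
\end{equation}
and $f$ commutes with all rows above row $c$. We sort the paths in $B_{a,c+1}$
according to whether they visit $c$ and obtain
\[
f^{\mu+1}B_{ac}(x)=B_{a,c+1}(x)f^\mu\qquad\mbox{if } x-w_c=\mu+1 .
\]
For $f=t_{c,c-1}$ and $i>c$ the corresponding rule is
$f^{\mu+1}t_{ic}=(ft_{ic}+\delta(-\mu)t_{cc}t_{i,c-1})f^\mu$, and it gives
$f^{\mu+1}B_{cb}(x)=B_{c-1,b}(x)f^\mu$ if $x-w_c=-\mu$. Fix $y\in\mathbb C$ and a
positive integer $n$, and put $\Theta_{ab}=\prod_{l=1}^nB_{ab}(y+l)$. Then for
integer $\mu\ge0$
\begin{align}
t_{c+1,c}^{\mu+n}\,\Theta_{ac}&=\Theta_{a,c+1}\,t_{c+1,c}^{\mu}
&&\mbox{if } w_c=y-\mu,\label{up}\\
t_{c,c-1}^{\mu+n}\,\Theta_{cb}&=\Theta_{c-1,b}\,t_{c,c-1}^{\mu}
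&&\mbox{if } w_c=y+n+\mu.\label{down}
\end{align}

\emph{If $w_a=y+n$ and $w_b=y$, then $\Theta_{ab}|w\rangle$ is a highest weight
vector, and its labels are those of $w$ with $w_a$ and $w_b$ exchanged.}
For $b=a+1$ this is the familiar $sl(2)$ statement. In general we use
Shapovalov's induction. Let $c=b-1$ and $f=t_{bc}$, suppose that $\mu=w_b-w_c$ is
a positive integer, and let $w'$ be $w$ with $w_c$ and $w_b$ exchanged. The
vector $f^\mu|w'\rangle$ generates a copy of $W_w$ in $W_{w'}$. By induction
$\Theta_{ac}|w'\rangle$ is a highest weight vector, and its labels at the places
$c$ and $b$ differ by $\mu+n$. Hence
$f^{\mu+n}\Theta_{ac}|w'\rangle=\Theta_{ab}f^\mu|w'\rangle$ is a highest weight
vector as well. The assertion is a set of Laurent polynomial identities in
$q^{w_c}$. It holds for infinitely many values and therefore for all.

From now on $a=m$ and $b=N+m$ with $1\le m\le N$, and $c$ runs over $a<c<b$. Put
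$\omega_c=q$ for $c\le N$ and $\omega_c=q^{-1}$ for $c>N$, and define
\begin{equation}\label{Bn}
\BB(x)=g_m^{-1}B_{ab}(x)\prod_c\big(d_c(x)\,t_{cc}\big)^{-1}\in\NN,\qquad
d_c(x)=q^{2(x-w_c)-1}-\omega_c .
\end{equation}
A \emph{flow} $k$ is a set of non-negative integers $k_{ij}$, $a\le j<i\le b$,
$(i,j)\ne(b,a)$, such that for every $c$
\[
\sum_{j<c}k_{cj}=\sum_{i>c}k_{ic}=:p_c .
\]
We put $|k|=\sum_{i<b}k_{ia}$ and complete the flow by $k_{ba}=n-|k|$. With it we
associate
\begin{gather}
\tau^k=\prod_{i=N+1}^{b}\big(\tau_{ia}^{k_{ia}}\cdots\tau_{i,i-1}^{k_{i,i-1}}\big)
\ \prod_{j=N-1}^{a}\big(\tau_{Nj}^{k_{Nj}}\cdots\tau_{j+1,j}^{k_{j+1,j}}\big),
\label{mono}\\
E(k)=\sum_{N<i<i',\ j'\le j}k_{ij}k_{i'j'}
-\sum_{i\le N,\ i\le i',\ j'<j}k_{ij}k_{i'j'} .\label{E}
\end{gather}
In (\ref{mono}) $i$ increases and $j$ decreases from left to right, and the
second product is empty if $m=N$. We show that for $w_a=y+n$, $w_b=y$
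\begin{equation}\label{exp}
\prod_{l=1}^n\BB(y+l)=g_m^{-n}\sum_{|k|\le n}q^{E(k)}\,
\frac{[n]!}{\prod_{j<i}[k_{ij}]!}\ \prod_c\varphi_c(p_c)\ \tau^k,
\end{equation}
where
\begin{equation}\label{phi}
\varphi_c(p)=\prod_{l=1}^p\frac{q^{w_c-w_b}\,[l]}{\kappa\,[w_a-w_c-l]}
\quad(c\le N),\qquad
\varphi_c(p)=\prod_{l=1}^p\frac{q^{w_c-w_a}\,[l]}{\kappa\,[w_b-w_c+l]}
\quad(c>N).
\end{equation}

The derivation uses the following extension of (\ref{fx}). Here $f=t_{c+1,c}$,
the products over $j<c$ are in increasing order, and $S=\sum s_j$:
\begin{multline}\label{row}
f^\mu\prod_jt_{cj}^{n_j}=\sum_{0\le s_j\le n_j}
q^{\sum_{l\le j}s_l(n_j-s_j)}\prod_j\frac{[n_j]!}{[s_j]!\,[n_j-s_j]!}\
\prod_{l=0}^{S-1}\delta(\mu-l)\\
\times\Big(\prod_jt_{cj}^{n_j-s_j}\Big)\,t_{cc}^{S}\,
\Big(\prod_jt_{c+1,j}^{s_j}\Big)\,f^{\mu-S}.
\end{multline}
For a single $j$ this follows by induction on $n_j$ from (\ref{fx}), the
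$q$-Pascal rule and the relation
$(t_{cc}t_{c+1,j})\,t_{cj}=q^2t_{cj}\,(t_{cc}t_{c+1,j})$. For several $j$ we apply
that case repeatedly. Then $t_{c+1,l}$ commutes with $t_{cj}$ for $l<j$, and
collecting the powers of $t_{cc}$ gives the terms $l<j$ in the exponent. The
substitution $t_{ij}\to t_{2N+1-j,\,2N+1-i}$, $q\to q^{-1}$ preserves (\ref{qm}).
It turns (\ref{row}) into a rule for moving $t_{c,c-1}^\mu$ through column $c$,
ordered by decreasing rows.

Since $\Theta_{ab}$ is a polynomial in the $q^{-2w_c}$, we may assume that all
exponents $\mu$ in (\ref{up}) and (\ref{down}) are non-negative integers. We
start from $\Theta_{N,N+1}=t_{N+1,N}^n$ and proceed in three steps.

First we apply (\ref{down}) and the column rule for $c=N,\dots,a+1$, each time
cancelling $t_{c,c-1}^\mu$ on the right. The step $c$ leaves $p_c$ off-diagonal
factors and $t_{cc}^{n-p_c}$ in column $c$. Its $\delta$-factors are
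$\prod_{l=1}^{n-p_c}d_c(y+l)$. The binomials combine along the rows. Row
$i\le N$ gives $[p_i]!/\prod_j[k_{ij}]!$. Row $N+1$, with final exponents $n_j$,
gives $[n]!/\prod_j[n_j]!$. The powers of $q$ give the negative part of
(\ref{E}), with $n_j=\sum_{i>N}k_{ij}$, and an extra factor
$q^{-\sum_{l<j}n_ln_j}$ from row $N+1$. The entries of that row commute with
the entries of the other rows standing to their left. We move them to the
front and put them in increasing order, which cancels the extra factor.

Second we apply (\ref{up}) and (\ref{row}) for $c=N+1,\dots,b-1$. The step $c$
leaves $p_c$ off-diagonal factors and $t_{cc}^{n-p_c}$ in row $c$. Its
$\delta$-factors are $\prod_{l=p_c+1}^{n}d_c(y+l)$. Now the binomials combine along
the columns, giving $[n_j]!/\prod_{i>N}[k_{ij}]!$ for $j\le N$ and
$[p_j]!/\prod_i[k_{ij}]!$ for $j>N$. The powers of $q$ give the positive part of
(\ref{E}). The off-diagonal factors now stand in the order (\ref{mono}).

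Third we divide by $\prod_{l=1}^nd_c(y+l)t_{cc}$ and distribute the remaining
$t_{cc}^{-p_c}$ over the inner generators. For $c>N$ and $p=p_c$ this produces
\[
q^{-np+p(p-1)/2}\prod_{l=1}^p\delta(w_b-w_c+l)^{-1}=\varphi_c(p)/[p]!\,.
\]
For $c\le N$ it produces $q^{np-p(p-1)/2}\prod_{l=1}^pd_c(w_a+1-l)^{-1}$, which is
again $\varphi_c(p)/[p]!$. This proves (\ref{exp}).

\section{The universal $R$ operator}

Let $u,v\in\mathbb C^N$ and let $n=v_m-u_m$ be any complex number. For $h\in H$
define
\begin{multline}\label{Rm}
R_m(u|v)\,h=\sum_kq^{E(k)}\,
\frac{[n][n-1]\cdots[n-|k|+1]}{\prod_{(i,j)\ne(b,a)}[k_{ij}]!}
\ \prod_{j>m}\prod_{l=1}^{p_j}\frac{q^{u_j-u_m}\,[l]}{\kappa\,[v_m-u_j-l]}\\
\times\prod_{j<m}\prod_{l=1}^{p_{N+j}}
\frac{q^{v_j-v_m}\,[l]}{\kappa\,[u_m-v_j+l]}\ \ g_m^{-n}\,h\,\tau^k .
\end{multline}
The sum runs over all flows, and $1\le j\le N$ in the two double products. The
only non-integer power in $\tau^k$ is that of $\tau_{ba}$. In accordance with
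(\ref{long}), $g_m^{-n}\tau_{ba}^{n-|k|}$ stands for the number
$g_m^{-|k|}q^{-(n-|k|)\nu_m}$ when it meets a vector of $H[\nu]$.

\emph{The series (\ref{Rm}) terminates on every vector, fixes the vacuum and obeys}
\begin{equation}\label{RmLL}
R_m(u|v)\,L_u(z)L_v(z)=L_{u'}(z)L_{v'}(z)\,R_m(u|v),
\end{equation}
\emph{where $(u',v')$ is $(u,v)$ with $u_m$ and $v_m$ exchanged.}

Indeed, each crossing generator in (\ref{mono}) commutes with the inner ones to
its left, so we may let the crossing generators act first. Apart from
$\tau_{ba}$ there are exactly $|k|$ of them, and each lowers the height. On
$H[\nu]$ only the finitely many flows with $|k|$ at most the height of $\nu$
contribute. On the vacuum only $k=0$ does. The exponent $E(k)$ is linear in
$n$, so all matrix elements are rational in the $q^{u_j}$ and $q^{v_j}$. If $n$ is a
positive integer, (\ref{Rm}) is right multiplication by (\ref{exp}) for
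$w=(u',v')$. By Sect.~5 this element defines a homomorphism
$W_{(u,v)}\to W_{(u',v')}$, and by Sect.~4 relation (\ref{RmLL}) holds. Each matrix
element of (\ref{RmLL}) is a rational identity in $q^{v_m}$ which is true for
infinitely many values, and so it is true identically.

The solution of (\ref{RLL}) is therefore
\begin{equation}\label{Rfull}
\Rc(u|v)=R_N\cdots R_2R_1,
\end{equation}
where each factor is taken with the labels produced by the preceding ones. Only
differences of labels enter (\ref{Rm}), so $\Rc$ depends on the two spectral
parameters through their difference.

The relations among these operators follow from a uniqueness statement.
\emph{For generic labels any given weight space of a product of $s$ Verma
modules is generated from the vacuum by the entries of the product of their Lax
matrices.} This is a rank condition on Laurent polynomials, so it is enough to
verify it at one point. By shifting spectral parameters we give site $i$ the
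Lax matrix $T^{(i)}-z\epsilon^i\bar T^{(i)}$. As $\epsilon\to0$ the rescaled
coefficients of the product tend to
\[
X_l=\bar T^{(1)}\cdots\bar T^{(l)}\,T^{(l+1)}\cdots T^{(s)},\qquad 0\le l\le s .
\]
The rank can only drop in the limit. Hence it suffices to show that a graded
subspace which is invariant under the entries of all $X_l$ is invariant under
the generators of each site. Such a subspace is invariant under the entries of
the triangular matrix $X_0^{-1}$, and so under those of
$X_1X_0^{-1}=\bar T^{(1)}(T^{(1)})^{-1}$. The Gauss factors of this matrix are
computed from its entries by ring operations and by inverting the pivots
$(t^{(1)}_{ii})^{-2}$. On each weight space $t^{(1)}_{ii}$ is a polynomial in its
pivot, because $q$ is not a root of unity. Thus the subspace is invariant under
$T^{(1)}$ and $\bar T^{(1)}$. We remove these factors from the $X_l$ and repeat the
argument for the next site.

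Consequently two products of the operators $R_m$ coincide whenever they effect
the same permutation of the labels. In particular the exchanges in
(\ref{Rfull}) may be done in any order, $\Rc(v|u)\Rc(u|v)=1$, and on
$V_u\otimes V_v\otimes V_y$, $y\in\mathbb C^N$, the Yang-Baxter equation holds,
\begin{equation}\label{YBE}
\Rc_{12}(v|y)\,\Rc_{23}(u|y)\,\Rc_{12}(u|v)
=\Rc_{23}(u|v)\,\Rc_{12}(u|y)\,\Rc_{23}(v|y).
\end{equation}

The freedom of ordering also restricts the poles. In the order (\ref{Rfull}) the
denominators are $[u_i-v_j+l]$ and $[u_i-u_j+l]$, with $j<i$ and $l\ge1$, and each
occurs at most once. In the opposite order they are $[u_i-v_j+l]$ and
$[v_i-v_j+l]$. Only the common ones can survive. Thus \emph{$\Rc(u|v)$ has at
most simple poles, located at}
\begin{equation}\label{poles}
[u_i-v_j+l]=0,\qquad 1\le j<i\le N,\quad l=1,2,\dots
\end{equation}
For generic spectral parameter there is no condition on the highest weights,
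and reducible Verma modules are included.

In the reducible case $\Rc$ descends to the product of the irreducible
quotients, for instance to any two finite-dimensional irreducible modules. Let
$K$ be the kernel of the projection onto this product. No product of entries
of $L_uL_v$ takes a vector of $K$ to a vector with non-zero vacuum component. In
each weight space this property characterizes $K$ for generic spectral
parameter. To see this, pass again to the limit $\epsilon\to0$. There the vectors
of the quotient with this property form a proper subspace invariant under both
sites, which must be zero. As $\Rc$ preserves the property, it maps $K$ into the
corresponding kernel. By continuity it does so wherever it is regular.

Finally we treat $q$ as a variable and take as a basis of $H$ the ordered products
of the divided powers $(\tau_{ij}/\kappa)^k/[k]!$ of the inner generators. Up to
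Cartan factors and powers of $q$ this is Lusztig's basis, whose span over
$\mathbb Z[q^{\pm1}]$ is closed under multiplication \cite{Lusztig}. In it the Lax
entries are Laurent polynomials in $q$, $q^{u_j}$ and $q^{v_j}$, up to powers of
$\kappa$. The crossing generators preserve the same span, because, as in
(\ref{fx}), lowering a $k$th power produces a multiple of $\kappa[k]$. In
(\ref{Rm}) the factorials of the inner $k_{ij}$ are absorbed into divided powers.
Each crossing pair $(i,j)\ne(b,a)$ contains an intermediate index $c$, and the
crossing $k_{ij}$ at $c$ add up to at most $p_c$. So the product of their
factorials divides $\prod_c[p_c]!$. No factor $[l]$ is left in the denominators,
and the cancellation leading to (\ref{poles}) holds identically in $q$.
\emph{In this basis $\Rc$ is defined, and obeys (\ref{RLL}) and (\ref{YBE}), at every
root of unity $q\ne\pm1$ and for all labels outside (\ref{poles}).} That the
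universal $R$ matrix acts on Verma modules at roots of unity is known
\cite{HS,Gav}; here we have a finite formula for the normalized operator.

\section{The spectral decomposition}

We regard $\BB(x)$ and $R_m$ as operators on $H$. The family $\BB(x)$ is
commutative. It depends only on the $N-1$ labels $w_c$, which are the $u_j$ with
$j>m$ and the $v_j$ with $j<m$. Suppose that $[w_c-w_{c'}+l]\ne0$ for $c\ne c'$ and
all integers $l$. For $j\ne m$ let $\beta_j$ be the positive one of the roots
$\pm(\varepsilon_j-\varepsilon_m)$.

We show that \emph{there is a decomposition $H[\nu]=\bigoplus_sH[\nu,s]$, labelled
by non-negative integers $s=(s_j)_{j\ne m}$ and independent of $u_m$ and $v_m$, such
that $R_m$ acts on $H[\nu,s]$ as the number}
\begin{equation}\label{rho}
\rho_s=q^{(u_m-v_m)\nu^0_m}
\prod_{j<m}\prod_{l=1}^{s_j}\frac{[v_m-v_j+l]}{[u_m-v_j+l]}\
\prod_{j>m}\prod_{l=1}^{s_j}\frac{[u_j-u_m+l]}{[u_j-v_m+l]},
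\end{equation}
\emph{where $\nu^0=\nu-\sum_js_j\beta_j$. The multiplicities are given by}
\begin{equation}\label{mult}
\sum_\nu\dim H[\nu,s]\,e^\nu=\prod_{j\ne m}e^{s_j\beta_j}(1-e^{\beta_j})\
\sum_\nu\Omega(\nu)\,e^\nu .
\end{equation}

Let $\NN_m$ be the subalgebra generated by the $\tau_{ij}$ with $a\le j<i\le b$. We
first construct its relevant simple modules, which are of Jordan-Schwinger type
(compare \cite{KK}). For each $c$ take an independent oscillator,
\[
K_c\psi_c^\pm=q^{\pm1}\psi_c^\pm K_c,\qquad
\psi_c^+\psi_c^-=q^{-1}K_c^2-\omega_c,\qquad
\psi_c^-\psi_c^+=qK_c^2-\omega_c .
\]
Given $\nu^0$, put $\psi_b^+=1$, $\psi_a^-=g_mq^{-\nu^0_m}$ and
\begin{equation}\label{JS}
t_{cc}\mapsto K_c,\qquad t_{ij}\mapsto\psi_i^+\psi_j^-K_{j+1}\cdots K_{i-1}
\quad(i>j).
\end{equation}
The first three relations (\ref{qm}) follow from the commutation of $K_c$ with
$\psi_c^\pm$. The fourth is trivial for $i<l$. For $i=l$ it is
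$[\psi_i^-,\psi_i^+]=\kappa K_i^2$. For $i>l$ the two terms on its left are $q$ and
$q^{-1}$ times the image of $t_{il}t_{kj}$.

Let $F(\nu^0)$ be the right Fock module generated by a vector $\xi$ of weight
$-\nu^0$, with $\xi K_c=\xi$, $\xi\psi_c^-=0$ for $c\le N$ and $\xi\psi_c^+=0$ for $c>N$.
Its basis vectors
\[
\xi_s=\xi\prod_{j>m}(\psi_j^+)^{s_j}\prod_{j<m}(\psi_{N+j}^-)^{s_j}
\]
have the distinct weights $-\nu^0-\sum s_j\beta_j$. The generators $\tau_{ca}$ and
$\tau_{bc}$ raise and lower the occupation number at $c$ with non-zero
coefficients. So $F(\nu^0)$ is a simple graded $\NN_m$-module.

Under (\ref{JS}) the sum over paths (\ref{B}) factorizes. A visited index gives
$\psi_c^+\psi_c^-$ and an omitted one gives $\delta(x-w_c)K_c^2$, so that
\[
B_{ab}(x)\mapsto\psi_a^-\prod_c\big(q^{2(x-w_c)-1}K_c^2-\omega_c\big).
\]
On $\xi_s$ we have $K_j=q^{-s_j}$ for $j>m$ and $K_{N+j}=q^{s_j}$ for $j<m$. Hence
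$\BB(x)$ has the eigenvalue
\begin{equation}\label{bs}
b_s(x)=q^{-\nu_m^0}\prod_{j<m}\frac{[x-v_j+s_j]}{[x-v_j]}\
\prod_{j>m}\frac{[x-u_j-1-s_j]}{[x-u_j-1]} .
\end{equation}

Now take a non-zero graded $\NN_m$-subquotient of $H$ and in it a vector of
minimal height, of weight $-\nu^0$. It is annihilated by the crossing generators
other than $\tau_{ba}$, and $\tau_{ba}$ acts on it by (\ref{long}). The universal
module generated by such a vector is spanned by its products with inner
generators. Its component of minimal height is one-dimensional, so it has a
unique simple graded quotient, which must be $F(\nu^0)$. By induction on the
total dimension of the components up to a given height, $H$ has a finite
filtration whose quotients are either Fock modules or zero up to that height.
The character of $F(\nu^0)$ is $e^{\nu^0}/\prod_j(1-e^{\beta_j})$, which determines how
often it occurs. By our assumption on the labels the functions $b_s$ are
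distinct. The joint generalized eigenspaces $H[\nu,s]$ of the $\BB(x)$ therefore
have the dimensions (\ref{mult}).

It remains to exclude Jordan blocks. If the $\BB(x)$ were not all scalar on
$H[\nu,s]$, the commutative local algebra generated by them would map onto
$\mathbb C[\eta]/(\eta^2)$, with
\[
\BB(x)\mapsto b_s(x)\big(1+\eta\,\gamma(x)\big),\qquad\gamma\not\equiv0 .
\]
The function $\gamma$ is rational in $q^x$ and bounded at $q^x=0$ and $q^x=\infty$.
Its poles lie among the zeros of the numerators in (\ref{bs}), so there is at
most one in each orbit of multiplication by $q$. Fix a generic $u_m$. For
positive integer $n$ we have $R_m=\prod_{l=1}^n\BB(u_m+l)$ and
$\rho_s=\prod_{l=1}^nb_s(u_m+l)$. By (\ref{Rm}) $R_m$ is rational in $q^{v_m}$. Its
image is therefore $\rho_s(1+\eta\,\Gamma(v_m))$, where $\Gamma(x)$ is rational in $q^x$
and
\[
\Gamma(x)-\Gamma(x-1)=\gamma(x).
\]
If $\Gamma$ had poles in some orbit, the extreme ones would produce two poles of
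$\gamma$ in that orbit. So $\Gamma$ is a Laurent polynomial. Then $\gamma$ is a bounded
Laurent polynomial without constant term, and $\gamma=0$, a contradiction. Thus
$\BB(x)=b_s(x)$ on $H[\nu,s]$. It follows that $R_m=\rho_s$ there, first for positive
integer $n$ and then for all $n$. The projectors in $H[\nu]$ are
$\prod_{s'\ne s}(\BB(x)-b_{s'}(x))/(b_s(x)-b_{s'}(x))$, where $x$ is generic and $s'$
runs over the values occurring in $H[\nu]$.

As a consequence we obtain, for all $u,v$ outside (\ref{poles}),
\begin{equation}\label{det}
\det\Rc(u|v)\big|_{H[\nu]}=q^{\frac12\Omega(\nu)\sum_m(u_m-v_m)\nu_m}
\prod_{j<i}\prod_{l\ge1}
\left(\frac{[v_i-u_j+l]}{[u_i-v_j+l]}\right)^{
\Omega(\nu-l(\varepsilon_j-\varepsilon_i))}.
\end{equation}
It is enough to check this for generic labels. By (\ref{mult}) the number of
eigenvalues of $R_m$ on $H[\nu]$ with $s_j\ge l$ is $\Omega(\nu-l\beta_j)$. For $j<i$ the
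factor $R_j$ in (\ref{Rfull}) contributes $[u_i-u_j+l]/[u_i-v_j+l]$. The factor $R_i$
acts after $u_j$ and $v_j$ have been exchanged and contributes
$[v_i-u_j+l]/[u_i-u_j+l]$, with the same multiplicity. The logarithmic derivative
of (\ref{char}) gives
$\nu\,\Omega(\nu)=2\sum_{\alpha>0}\sum_{l\ge1}\alpha\,\Omega(\nu-l\alpha)$, where $\alpha$
runs over the positive roots. Hence the sum of $\nu_m^0$ over all eigenvalues is
$\frac12\nu_m\Omega(\nu)$, which yields the power of $q$.

By (\ref{det}) every pole (\ref{poles}) does occur. Away from them $\Rc$ fails to be
invertible exactly when $[v_i-u_j+l]=0$ for some $j<i$ and $l\ge1$. For $N=2$ the
eigenvalues (\ref{rho}) of the two factors of (\ref{Rfull}) are, up to powers of
$q$, the two products in (\ref{rank1}).

\section{Discussion}

The two descriptions in \cite{KKM}, by eigenvalues and by an explicit kernel,
have counterparts at every rank if they are applied to the $N$ factors. The
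single quantum number $d$ in (\ref{rank1}) becomes a set of $N-1$ occupation
numbers. The Casimir operator is replaced by the commuting family $\BB(x)$, and
$R_m$ is the continuation of a product of its values in the number of factors.
This resembles the construction of rational Lax operators for Baxter operators
from shifted weights of a subalgebra \cite{FLMS}. The kernel is replaced by the
series (\ref{Rm}), which needs no choice of contour. It also has no ambiguity by
periodic factors, since its matrix elements are rational. The operators on
polynomial wave functions, that is on the dual Verma modules, are obtained by
transposition.

The results have some limits. The decompositions of Sect.~7 depend on $m$, so
for $N\ge3$ they give the determinant of $\Rc$ but do not diagonalize it on the
multiplicity spaces. We have not derived a contour integral kernel for
$N\ge3$. At roots of unity our statement concerns the series on Verma modules.
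It does not cover cyclic representations or the spectral decomposition.

In the rational case traces of products of the factors $R_m$ give the Baxter
operators \cite{DM}. With (\ref{Rm}) the same construction can now be attempted
for deformed chains with arbitrary highest weights on the sites.

\end{document}
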